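\documentclass[runningheads,12pt]{llncs}
\usepackage{amsmath,amssymb,algorithm,etoolbox}
\usepackage[noend]{algpseudocode}
\usepackage[scale=0.82]{geometry}
\AtEndEnvironment{proof}{\phantom{}\qed}
\newtheorem{observation}{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lmcsb}{\textit{L-MCSB}}

\begin{document}
\title{Tight bounds for approximating largest minimum color-spanning circles of imprecise points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating largest minimum color-spanning circles}
\institute{}
\maketitle

\begin{abstract}
We are given $n$ regions, each with one of $k$ colors, and want to choose a point in each so that the smallest circle containing all colors is as large as possible. Algorithms were known only for unit disks and for special families of intervals on the line. We determine the approximability of this problem for arbitrary connected polygonal regions in the plane. For any number of colors, an $O(\sqrt{\log n})$-approximation can be computed in polynomial time. Improving this by more than a constant factor is NP-hard, even for two colors. For regions made of a fixed number $m$ of convex pieces the best factor is $\Theta(\sqrt m)$, so convex regions of any sizes admit a constant factor. In $\R^d$ our algorithm has factor $O((\log n)^{1-1/d})$. We also rule out an approximation scheme for unit disks unless $\mathrm{P}=\mathrm{NP}$, as suspected by Acharyya et al., and give one on the line for any number of colors.
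\end{abstract}

\keywords{Color-spanning circle \and Imprecise points \and Approximation algorithms \and Hardness of approximation}

\section{Introduction}

Suppose that a city offers $k$ kinds of services, each available at several sites, and that we look for a location close to a site of every kind. If the kinds are viewed as colors, the best location is the center of a \emph{minimum color-spanning circle}: a smallest circle enclosing all the colors~\cite{abellanas}.

Often the sites are not known exactly. In the region-based model of imprecision~\cite{lk}, each site comes with a region that contains it, and a choice of one point per region is a \emph{realization}. The guarantee that can be given in spite of the imprecision is then the largest size of the minimum color-spanning circle over all realizations.

This quantity has proved difficult to compute. For unit disks, Acharyya, Jallu, Keikha, L\"offler and Saumell~\cite{circle} showed NP-hardness and gave a $3$-approximation. They suspected that there is no approximation scheme, and asked for a better factor. Acharyya, Keikha, Saumell and Silveira~\cite{interval} then considered the line. They solved the problem for disjoint intervals, and for unit intervals of two colors, and asked for an efficient way to handle more colors.

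In this work we allow any number of colors, and regions of any shape and size that overlap in any way.

\medskip\noindent\textbf{Largest minimum color-spanning ball (\lmcsb):}
Given $n$ connected regions in $\R^d$, each having one of $k$ colors, find a realization maximizing the diameter of the smallest ball that contains a point of every color.
\medskip

Connectivity is necessary for any approximation. With two colors and regions of at most three points, deciding whether the optimum is positive is exactly monotone 3-SAT.

\paragraph{Contributions}
Our main result is that the best factor achievable in polynomial time in the plane is $\Theta(\sqrt{\log n})$, unless $\mathrm{P}=\mathrm{NP}$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The table lists all our bounds. The algorithms are deterministic and take $k$ as part of the input, while the lower bounds already hold for $k=2$.

\begin{center}
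\begin{tabular}{l@{\qquad}l@{\qquad}l}
Regions & Factor achieved & NP-hard factor\\\hline
intervals in $\R$ & $1+\varepsilon$ & --\\
unit disks in $\R^2$ & $5/2$ & $1+10^{-7}$\\
unions of $m$ convex pieces in $\R^2$, $m$ fixed & $O(\sqrt m)$ & $\Omega(\sqrt m)$\\
connected regions in $\R^2$ & $O(\sqrt{\log n})$ & $\Omega(\sqrt{\log n})$\\
convex regions in $\R^d$, $d\ge3$ & $O(1)$ & --\\
connected regions in $\R^d$, $d\ge3$ & $O((\log n)^{1-1/d})$ & $\Omega(\sqrt{\log n})$
\end{tabular}
\end{center}

The main algorithm builds a Lipschitz function that varies noticeably on every large region, and places competing colors on different level sets. A random function would lose a factor $\log n$. We do better by first folding the level sets, so that a region that follows one of them must visit many grid cells. The lower bound uses the Hex theorem: every good realization leaves long monochromatic paths in a grid, and the shapes of these paths encode a satisfying assignment.

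\paragraph{Related work}
For precise points, a minimum color-spanning circle can be found in $O(nk\log n)$ time~\cite{abellanas,hks}. The same bound holds for its smallest possible size over realizations of unit disks~\cite{circle}. The exact algorithms of~\cite{interval} take $O(n)$ time for sorted disjoint intervals and $O(n\log^2n)$ time for unit intervals of two colors. We know of no earlier approximation algorithm for planar regions other than unit disks, and of no earlier hardness of approximation.

The uncolored relative of our problem asks for \emph{distant representatives}~\cite{fiala}, where all pairs of points must be far apart. Constant factors and hardness of approximation are known for disks~\cite{cabello,dj} and for axis-parallel rectangles~\cite{biedl}. From~\cite{cabello,biedl} we take the idea of fixing the points of the small regions first. Placing colors on level sets generalizes the periodic placements used in~\cite{circle,interval}. Other borrowed tools are credited where they appear.

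\subsection{Definitions and notation}

The dimension $d$ is fixed, hidden constants may depend on it, and logarithms are binary. The regions are $R_1,\dots,R_n$, and $c_i$ is the color of $R_i$. All $k\ge2$ colors occur. A region is a connected union of at most $m$ \emph{pieces}. A piece is a convex polytope of any dimension, given by its rational vertices. A region may also be a single Euclidean ball with rational data, which counts as one piece. The point $r_i$ chosen in $R_i$ is its \emph{representative}.

Except in Section~\ref{sec:disks}, distances, diameters and Lipschitz constants refer to the $L_\infty$ norm. The \emph{value} of a realization is the least diameter of a set of representatives containing all colors, and $q^*$ is the largest value of a realization. The diameter of the smallest color-spanning Euclidean ball lies between the value and $\sqrt d$ times the value, so the choice of norm only affects constants. An \emph{$\alpha$-approximation} is a realization of value at least $q^*/\alpha$.

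Let $D$ be the diameter of the union of the regions. Let $\Delta$ be the least positive number that is the diameter of a region or the distance between two one-point regions.

\begin{observation}\label{obs:range}
Either $q^*=0$ or $\Delta/(2n)\le q^*\le D$.
\end{observation}

\begin{proof}
A connected set of diameter at least $\Delta$ cannot be covered by $n-1$ cubes of side $\Delta/n$. So, starting from the one-point regions, we can place each remaining representative at distance at least $\Delta/(2n)$ from all earlier ones. If the resulting value is below $\Delta/(2n)$, then one-point regions of all colors coincide and $q^*=0$.
\end{proof}

Note that $\log(2nD/\Delta)$ is polynomial in the input size.

\section{Intervals and unit disks}

We start with the two settings studied before. The later sections do not depend on this one.

\subsection{Intervals}

Let $d=1$ and let $w\ge2$ be an integer. We first show how to find a realization of value at least $w-1$ whenever $q^*\ge w$.

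We may assume that all intervals lie in $[0,U]$, where $U=6nw$. Indeed, if two consecutive endpoints are more than $3w$ apart, shorten the stretch between them to length $3w$. Undoing this does not decrease the value of a realization. Shortening also preserves $q^*\ge w$. The representatives strictly inside the stretch belong to intervals that contain all of it, so we can put those of color $1$ at distance $w$ from its left end, and the others at distance $2w$.

\begin{definition}
A \emph{gap} of color $c$ is an open interval with integer endpoints and length at least $w$ that contains no input interval of color $c$. A \emph{chain} is a sequence of colored gaps $(a_1,b_1),\dots,(a_t,b_t)$ such that: (i) $a_1=-1$ and $a_{i+1}=b_i-w+1$; (ii) gaps of equal color are disjoint; (iii) $U<b_t\le U+w$.
\end{definition}

By (i), both the $a_i$ and the $b_i$ strictly increase.

\begin{lemma}\label{lem:chain}
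If $q^*\ge w$, there is a chain. Any chain yields a realization of value at least $w-1$.
\end{lemma}

\begin{proof}
Take a realization of value at least $w$. Given $a_i\le U$, some color $c$ has no representative in $(a_i,a_i+w)$. Let $b_i\le U+w$ be the largest integer such that $(a_i,b_i)$ has no representative of color $c$. Give this gap color $c$, and continue until $b_i>U$. If $b_i\le U$, then $[b_i,b_i+1)$ contains a representative of color $c$. A later gap of color $c$ ends to the right of this point and avoids it. This proves (ii).

Conversely, by (ii) each input interval has a point outside all gaps of its color. Choose these points. Let $0\le y\le y'\le U$ with $y'-y<w-1$, and let $i$ be the last index with $a_i<y$. Either $i=t$ or $y\le b_i-w+1$, and in both cases $y'<b_i$. Hence $[y,y']$ lies in a gap and misses its color.
\end{proof}

\begin{lemma}\label{lem:dp}
A chain can be found in $w^{O(w)}n^{O(1)}$ time if one exists.
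\end{lemma}

\begin{proof}
A \emph{prefix} is a sequence of gaps satisfying (i) and (ii). Its \emph{position} $a$ is the point where the next gap must start. Its \emph{footprint} is the set of pairs $(c,u)$, with $u\ge a$ an integer, such that one of its gaps has color $c$ and right endpoint greater than $u$. The right endpoints are distinct and at most $a+w-1$, so the footprint has fewer than $w^2$ elements. A continuation conflicts with the prefix exactly when the pair (color, left endpoint) of one of its gaps is in the footprint. Only its first $w-1$ gaps can cause a conflict.

We use Monien's representative families~\cite{monien}. Given a family of prefixes with the same position, keep one of them. For each element of its footprint, recurse on the prefixes whose footprints avoid that element, down to depth $w-1$. This keeps at most $w^{2w}$ prefixes. Suppose that a set $Y$ of at most $w-1$ pairs avoids some footprint in the family. Then it avoids a kept footprint: whenever $Y$ meets the current one, follow the branch of a common element. That branch is nonempty, and no element of $Y$ is used twice.

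Starting with the empty prefix, we process the positions $a\le U+1$ in increasing order. We form all prefixes of position $a$ that extend a kept prefix by one gap, and prune them as above. By induction on $a$, every continuation that completes some prefix of position $a$ to a chain also completes a kept one.
\end{proof}

\begin{theorem}
For intervals of arbitrary lengths and any number of colors, a $(1+\varepsilon)$-approximation can be computed in time $(1/\varepsilon)^{O(1/\varepsilon)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
Let $w=\lceil2/\varepsilon\rceil+1$. Let $q$ run through a geometric sequence of ratio $1+1/w$ over the range in Observation~\ref{obs:range}. For each $q$, scale the input so that $q$ becomes $w$, and apply Lemmas~\ref{lem:chain} and~\ref{lem:dp}. The best realization found is within a factor $(w+1)/(w-1)\le1+\varepsilon$ of $q^*$.
\end{proof}

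\subsection{Unit disks}\label{sec:disks}

In this subsection the regions are disks of radius $1$ and distances are Euclidean. The value of a realization is the diameter of its minimum color-spanning circle. We answer both questions raised in~\cite{circle}.

\begin{proposition}
For unit disks, a $5/2$-approximation can be computed in polynomial time.
\end{proposition}

\begin{proof}
Placing color $c$ on the lines $x\equiv2c/k\pmod2$ gives value at least $2-2/k$. Choosing the centers gives at least $q^*-2$. The better of these suffices if $k\ge3$, or if $q^*\le5/2$.

For $k=2$ and $q^*>5/2$ we use the projection method of~\cite{dj}. Consider two disks of different colors. Let $u\ne0$ be the difference of their centers and $v$ the difference of their representatives. In an optimal realization $|v-u|\le2$ and $|v|\ge q^*$, so
\[
\frac{\langle v,u\rangle}{|u|}\ge\frac{(q^*)^2-4+|u|^2}{2|u|}\ge\sqrt{(q^*)^2-4}\ge\frac35q^*.
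\]
Maximizing the least of these projections over all realizations is a convex program. A solution with additive error $1/2$ has value at least $\frac35q^*-\frac12\ge\frac25q^*$. We return the best realization found.
\end{proof}

\begin{theorem}
For unit disks of two colors, computing a $(1+10^{-7})$-approximation is NP-hard.
\end{theorem}

\begin{proof}
Planar 3-SAT is NP-complete when clauses have two or three literals, and each variable occurs twice with one sign and once with the other~\cite{dahlhaus}. We draw the incidence graph without crossings, with polygonal edges, so that:
\begin{itemize}
\item the edges at a clause leave at equal angles, and every bend has angle at least $120^\circ$;
\item at a variable, the two edges of equal sign form an angle of $60^\circ$, and the third is opposite to their bisector;
\item segments have length at least $10^6$, and segments with no common endpoint are at least $10^6$ apart.
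\end{itemize}
To obtain such a drawing of polynomial size, take an orthogonal grid drawing~\cite{valiant}, redraw a neighborhood of each vertex and bend using one of finitely many patterns, and scale by a constant.

Subdivide the segments into parts of length in $[100.6,100.7]$. Choose the parity of the number of parts so that the nodes alternate between red and blue, with variables and bends red and clauses blue. Each red node $z$ has an \emph{axis}: a unit vector $e$ such that each incident part makes an angle of at most $30^\circ$ with $e$ or with $-e$. Inside a segment we take $e$ along the segment. We put a unit disk of the node's color at each node. For each red node we add two blue \emph{guard} disks, centered at $z\pm he^\perp$ with $h=\sqrt{99^2-1}$. This is the stack gadget of~\cite{circle} with other parameters.

Suppose that every red node picks one of the points $z\pm e$, and say that it \emph{presses} its neighbors on that side. Call the choice \emph{good} if no blue node is pressed by all its neighbors. In a good choice, pressure from a variable propagates along an edge all the way to the clause. If the variable does not press an edge, the other red nodes of that edge can all press away from the clause. Reading pressed edges as false literals, we see that a good choice exists if and only if the formula is satisfiable.

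\emph{A good choice gives value at least $100$.} The point $z\pm e$ is at distance $99$ from the centers of its guards, so each guard has a point at distance $100$ from it. Move each blue node by $1$ toward a neighbor that does not press it. Projecting on the incident parts, its distance to the point of that neighbor is at least $100.6+\cos30^\circ-1$. Its distance to the point of any other neighbor is at least $100.6-1+\frac12$.

All other red--blue pairs of centers are more than $102$ apart. Non-adjacent nodes of different colors are at least $201.2\sin60^\circ$ apart. Two red nodes $z,z'$ are at least $201.2>h+102$ apart, unless both are neighbors of a clause of size three. In that case, projecting on the axis of $z$ shows that its guards have centers at least $150$ from $z'$.

\emph{Value at least $100-\eta$, where $\eta=10^{-4}$, gives a good choice.} Let $z+ae+be^\perp$ be a red representative. Its guards force
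\[
a^2+(h-|b|)^2\ge(99-\eta)^2\ge h^2+1-198\eta .
\]
Since $a^2+b^2\le1$, we get $|b|\le2\eta$ and $|a|\ge1-198\eta$. So the representative is within $0.02$ of one of the points $z\pm e$, which we pick. Suppose that a blue node $y$, with representative $y+u$, is pressed by all its neighbors. Their unit directions from $y$ sum to zero, so one of them, $\nu$, has $\langle u,\nu\rangle\ge0$. The point picked by that neighbor differs from $y+u$ by at most $100.7-\cos30^\circ<99.84$ along $\nu$, and by at most $3/2$ across it. The two representatives are then less than $99.9$ apart, a contradiction.

Finally, round the centers to rational points with error at most $10^{-5}$. This changes $q^*$ by at most $2\cdot10^{-5}$, which leaves a ratio above $1+10^{-7}$ between the two cases.
\end{proof}

\section{Preliminaries for connected regions}

The \emph{oscillation} of a function on a set is its maximum minus its minimum there. In this section we construct a Lipschitz function with large oscillation on each of $n$ given paths.

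\subsection{Folded level sets}

Let $s\ge1$ be an integer, $\kappa=2^{d+2}$, and $\varphi(t)=\dist(t,2\Z)\in[0,1]$. Define $g=g_1+\dots+g_d$, where
\[
g_j(x)=2^j\varphi\Big(\frac{x_j}{\kappa s^{j-1}}\Big)\quad(j<d),\qquad g_d(x)=\frac{x_d}{\kappa s^{d-1}} .
\]
In the plane, the level sets of $g$ are zigzags of constant period and height $\Theta(s)$. Summing geometric series gives two facts:
\begin{itemize}
\item[(G1)] For $1\le j\le d$, the sum $g_1+\dots+g_{j-1}$ takes values in $[0,2^j-2]$.
\item[(G2)] For $0\le j<d$, the sum $g_{j+1}+\dots+g_d$ is $\frac1{4s^j}$-Lipschitz. In particular, $g$ is $\frac14$-Lipschitz.
\end{itemize}
For a path $\gamma$, let $Z(\gamma)$ be the set of points of $\Z^d$ at distance at most $1/2$ from $\gamma$. We call $\gamma$ \emph{long} if $|Z(\gamma)|>2^{d+1}s^d$. Put $\Lambda=2^d\kappa s^{d-1}+1$.

\begin{lemma}\label{lem:long}
If $\gamma$ has diameter at least $\Lambda$ and $g$ has oscillation at most $3/4$ on $\gamma$, then $\gamma$ is long.
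\end{lemma}

\begin{proof}
By (G2), the oscillation of $g$ on $Z(\gamma)$ is at most $1$. Two points of $Z(\gamma)$ differ by at least $\Lambda-1$ in some coordinate $j$. We have $j<d$, since otherwise (G1) shows that their $g$-values differ by at least $2^d-(2^d-2)=2$.

Join points of $Z(\gamma)$ at distance $1$. The resulting graph is connected because $\gamma$ is. Take a simple path in it between the two points. It has $2^{d-1}s^{d-j}$ edge-disjoint subpaths, along each of which $x_j$ changes by $2\kappa s^{j-1}$. On such a subpath $x_j$ takes all intermediate integer values, so there is a vertex with $g_j=0$ and a vertex with $g_j=2^j$. By (G1), the values of $g_{j+1}+\dots+g_d$ at these vertices differ by at least $2^j-(2^j-2)-1=1$. By (G2), the subpath has at least $4s^j$ edges. The whole path therefore has at least $2^{d+1}s^d$ edges.
\end{proof}

We now perturb $g$ to take care of the long paths. From now on, let
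\[
\mu=\min\{m,\log n\}.
\]

\begin{lemma}\label{lem:osc}
Suppose we are given at most $n$ polygonal paths, each with at most $m$ segments and with diameter in $[1,2]$. In polynomial time we can construct a number $\omega=\Omega(1/\mu^{1-1/d})$ and a $1$-Lipschitz function $F\colon\R^d\to\R$ that has oscillation at least $\omega$ on every path. The function can be evaluated in polynomial time.
\end{lemma}

\begin{proof}
Let $s=\lceil\mu^{1/d}\rceil$ and enlarge the paths by the factor $\Lambda=O(\mu^{1-1/d})$. We will find a $1$-Lipschitz function $h$ with values in $[0,\frac12]$ such that $G=g+h$ has oscillation $\Omega(1)$ on every long path. By Lemma~\ref{lem:long}, $G$ has oscillation at least $1/4$ on the other paths. Then $F(x)=G(\Lambda x)/(2\Lambda)$ is as required.

\emph{Case $\mu=m$.} Let $h(x)=\frac1d\sum_j\dist(x_j,\Z)^2$. A segment of length less than $1$ contributes at most $2^d$ points to $Z(\gamma)$. Since $s^d\ge m$, a long path contains a segment $\{p+tu:0\le t\le1\}$ with $\|u\|_\infty=1$. Cut it wherever a non-constant coordinate is a multiple of $1/2$. There are at most $2d$ interior cuts, so some part has length $2a\ge1/(2d+1)$. On that part $G$ is a quadratic polynomial in $t$ with leading coefficient at least $1/d$. Its second difference with step $a$ is at least $2a^2/d$, so its oscillation is at least $a^2/d$.

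\emph{Case $\mu=\log n$.} Let $\psi(x)=\max\{0,1-\|x\|_\infty\}$ and
\[
h(x)=2^{-d-1}\sum_{z\in\Z^d}\xi_z\,\psi(x-z),\qquad\xi_z\in\{0,1\}.
\]
At most $2^d$ terms are nonzero on each cell of the integer grid, so $h$ has the required range and Lipschitz constant.

Let $\gamma$ be long and $t=\lceil\log n\rceil+2\le2s^d+1$. By the pigeonhole principle, $Z(\gamma)$ has distinct points $z_1,\dots,z_t$ that are congruent modulo $2$. Choose $p_i\in\gamma$ within distance $1/2$ of $z_i$. Then $\psi(p_i-z_i)\ge1/2$, and $\psi(p_i-z_j)=0$ for $j\ne i$. Say that $\gamma$ \emph{fails} if $|G(p_i)-G(p_1)|<2^{-d-3}$ for all $i$.

Choose the bits $\xi_z$ independently and uniformly, and condition on all of them except $\xi_{z_2},\dots,\xi_{z_t}$. Now $G(p_1)$ is fixed. For $i\ge2$, the value $G(p_i)$ depends only on $\xi_{z_i}$, and its two possibilities differ by at least $2^{-d-2}$. Hence $\gamma$ fails with probability at most $2^{1-t}\le1/(2n)$, and the expected number of failures is less than $1$.

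Each failure depends on at most $2^dt=O(\log n)$ bits, so its conditional probabilities can be computed by enumeration in polynomial time. The method of conditional expectations~\cite{es} then finds values of the relevant bits for which no path fails. All other bits are set to $0$.
\end{proof}

\subsection{The bound is best possible}

Triangulate $\R^d$ in the standard way, cutting each cell of the integer grid into $d!$ simplices along its main diagonal. We call the resulting graph on $\Z^d$ the \emph{grid}. All its edges have length $1$.

\begin{observation}\label{obs:label}
Suppose that each path in a family of grid paths occurs both as a red and as a blue region. If some realization has all red--blue distances greater than $1$, then the grid vertices can be labeled black and white so that no path of the family is monochromatic.
\end{observation}

\begin{proof}
Label a vertex black if it is within distance $1/2$ of a blue representative. Every point of a grid path is within $1/2$ of one of its vertices. So a white path contains no blue representative, and a black path contains no red one.
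\end{proof}

The next lemma adapts the proof of Besicovitch's length--volume inequality~\cite{besicovitch}; see~\cite{kinneberg} for discrete versions of that inequality, and~\cite{karasev,mp} for bounds on the size of monochromatic components.

\begin{lemma}\label{lem:hex}
Let $d\ge2$, and let $L,\ell$ be positive integers with $\ell^{d-1}>d!\,L^d$. Every black and white labeling of the grid in $[0,L]^d$ has a monochromatic path with fewer than $\ell$ edges that joins two opposite facets.
\end{lemma}

\begin{proof}
Suppose not. For a vertex $p$, let $\Phi_j(p)$ be the least number of edges in a monochromatic path from $p$ to the facet $x_j=0$, or $\ell$ if there is no such path with fewer than $\ell$ edges. Extend $\Phi=(\Phi_1,\dots,\Phi_d)$ linearly to the simplices. Then $\Phi_j=0$ on $x_j=0$ and $\Phi_j=\ell$ on $x_j=L$. By the Poincar\'e--Miranda theorem, the image of $\Phi$ is all of $[0,\ell]^d$.

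An edge whose ends have equal labels has an image of length at most $1$, and any edge has an image of length at most $\ell$. Each simplex has a spanning tree with at most one edge joining different labels. The determinant of the images of these $d$ edges is at most $d!\,\ell$ in absolute value, so the image of the simplex has volume at most $\ell$. Thus $\ell^d\le d!\,L^d\ell$, a contradiction.
\end{proof}

For unit intervals of two colors, the infimum of $q^*$ is $1/2$~\cite{interval}. We obtain the analogue in every dimension.

\begin{proposition}\label{prop:extremal}
Let $d\ge2$. Over all instances with two colors and at most $n$ connected regions, each of diameter at least $1$, the infimum of $q^*$ is $\Theta(1/(\log n)^{1-1/d})$.
\end{proposition}

\begin{proof}
Take a path of diameter $1$ in each region and apply Lemma~\ref{lem:osc}. Place red representatives where $F\equiv0$ and blue ones where $F\equiv\omega/2\pmod\omega$. This gives $q^*\ge\omega/2$.

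For the converse, take the least $\ell$ allowed in Lemma~\ref{lem:hex}. Use, in both colors, all grid paths with fewer than $\ell$ edges that join opposite facets of $[0,L]^d$. These are $2^{O(L^{d/(d-1)})}$ regions of diameter $L$, and $q^*\le1$ by Observation~\ref{obs:label}. Scale by $1/L$, with $L$ as large as $n$ permits.
\end{proof}

\section{Decision problem: algorithm}

We now allow regions of all sizes and any number of colors. Given $q>0$, we want either to certify that $q^*<q$, or to find a realization of value $\Omega(q/\mu^{1-1/d})$. Giving each color its own level sets would lose a factor $k$. We avoid this by showing that, near any point, it is enough to separate two suitable colors.

Scale the input so that $q=10$. A region is \emph{small} if its diameter is less than $2$, and \emph{large} otherwise. Choose arbitrary representatives for the small regions, and let $S_c$ be the set of those of color $c$.

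\begin{definition}
A color $c$ is \emph{$\rho$-free} at a point $x$ if every point of $S_c$ is at distance at least $\rho$ from $x$. For $y\in\Z^d$, let $\Pi(y)$ consist of the first two colors that are $1$-free at $y$, or of all such colors if there are fewer than two.
\end{definition}

\begin{lemma}\label{lem:free}
Suppose that $q^*\ge10$. Then:
\begin{itemize}
\item[(a)] At every point, some color is $3$-free.
\item[(b)] Every large region $R_i$ has a point $a_i$ at which a color other than $c_i$ is $3$-free.
\end{itemize}
\end{lemma}

\begin{proof}
In an optimal realization, the open cube of side $10$ centered at any point $x$ misses some color $c$. Each point of $S_c$ is within distance $2$ of the optimal representative of its region, so $c$ is $3$-free at $x$. If $x$ is the optimal representative of $R_i$, then $c\ne c_i$.
\end{proof}

Given points $a_i$ as in (b), let $z_i\in\Z^d$ be within distance $1/2$ of $a_i$. The \emph{conflict graph} has the distinct pairs $(z_i,c_i)$ as vertices. Two vertices $(z,c)$ and $(z',c')$ with $c\ne c'$ are adjacent if some $y\in\Z^d$, within distance $2$ of both $z$ and $z'$, has $\Pi(y)=\{c,c'\}$. For a given $(z,c)$ there are at most $25^d$ choices of $y$ and $z'$, and $y$ determines $c'$. Hence the greedy algorithm splits the vertices into $K=25^d+1$ independent classes. Algorithm~\ref{alg:dec} gives each class its own range of levels.

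\begin{algorithm}
\caption{Decision problem for connected regions, scaled so that $q=10$}\label{alg:dec}
\begin{algorithmic}[1]
\State choose an arbitrary representative for each small region
\For{each large region $R_i$}
\State find $a_i$ as in Lemma~\ref{lem:free}(b); if there is none, return ``$q^*<q$''\label{l:anchor}
\State find a path $\gamma_i\subseteq R_i$ with at most $m$ segments that starts at $a_i$ and stops on first reaching distance $1$ from $a_i$\label{l:path}
\EndFor
\State compute $F$ and $\omega\le2$ for the paths $\gamma_i$ by Lemma~\ref{lem:osc}, and set $\delta:=\omega/(2K)$
\State split the conflict graph into independent classes $0,\dots,K-1$
\For{each large region $R_i$}
\State choose $r_i\in\gamma_i$ with $F(r_i)\in[2\lambda\delta,(2\lambda+1)\delta]+\omega\Z$, where $\lambda$ is the class of $(z_i,c_i)$\label{l:place}
\EndFor
\State return the realization if its value is at least $\delta$, and ``$q^*<q$'' otherwise
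\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
If $q^*\ge10$, Algorithm~\ref{alg:dec} returns a realization of value at least $\delta$.
\end{lemma}

\begin{proof}
The points $a_i$ exist by Lemma~\ref{lem:free}. The paths $\gamma_i$ exist because large regions are connected and have diameter at least $2$. On each path $F$ takes every value modulo $\omega$, so line~\ref{l:place} succeeds. Representatives in different classes have $F$-values at least $\delta$ apart, and hence are at distance at least $\delta$.

Suppose that a set $T$, with one representative of each color, has diameter less than $\delta<1/2$. Then some $y\in\Z^d$ is at distance less than $1$ from all of $T$. By Lemma~\ref{lem:free}(a), there is a color $c\in\Pi(y)$. Since $c$ is $1$-free at $y$, the point of $T$ of color $c$ represents a large region $R_i$, and so $\dist(a_i,y)<2$.

Some color other than $c$ is $3$-free at $a_i$, and therefore $1$-free at $y$. Thus $\Pi(y)=\{c,c'\}$ for some $c'\ne c$. As before, the point of $T$ of color $c'$ represents a large region $R_j$ with $\dist(a_j,y)<2$. The integer points $z_i$ and $z_j$ are then within distance $2$ of $y$, so $(z_i,c)$ and $(z_j,c')$ are adjacent. They lie in different classes, which gives $\dist(r_i,r_j)\ge\delta$, a contradiction.
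\end{proof}

\begin{proposition}\label{prop:dec}
Given $q>0$, in polynomial time we can either report correctly that $q^*<q$, or find a realization of value $\Omega(q/\mu^{1-1/d})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:correct}, only the running time remains. The set where a color is $3$-free is the complement of at most $n$ open cubes. It is therefore a union of $O(n^d)$ closed boxes, possibly degenerate or unbounded. For line~\ref{l:anchor} we intersect each box with each piece.

For line~\ref{l:path}, take a point of $R_i$ farthest from $a_i$. Reach it along a simple path in the intersection graph of the pieces, with one segment per piece, and truncate.

For line~\ref{l:place}, the range of $F$ on $\gamma_i$ contains an interval of permitted values of length $\delta/2$. So it suffices to sample $\gamma_i$ in steps of length at most $\delta/4$. Finally, the value of a realization is found by trying the $O(n^d)$ candidates for the lowest corner of a smallest color-spanning cube.
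\end{proof}

\section{Decision problem: hardness in the plane}

In this section $d=2$, we write points as $(x,y)$, and $L\ge1$ is an integer. We construct instances for which it is hard to distinguish $q^*\ge L/10$ from $q^*\le3/2$.

\subsection{Construction}

Call a CNF formula \emph{local} if its variables $v_{t,j}$ form a rectangular array, and the indices of the variables of each clause lie in some block $\{t,t+1\}\times\{j,j+1,j+2\}$.

Satisfiability of local formulas is NP-hard. Given a 3-CNF formula, let each layer $t$ hold a copy of all its variables in some order. Consecutive orders differ by at most one swap of neighbors, and two-literal clauses force the copies of a variable in consecutive layers to be equal. For each original clause in turn, linearly many swaps bring its variables next to each other, and we write the clause in that layer.

Fix a local formula of size $M$. For $v=v_{t,j}$, put $e=2j+(t\bmod2)$. The \emph{window} of $v$ is the rectangle
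\[
W_v=[2eL,\,2eL+2L]\times[7tL,\,7tL+12L],
\]
and its \emph{spine} $\Sigma_v$ is the vertical segment that bisects $W_v$. Distinct spines are at distance at least $2L$. The window of a clause $C$ with block $\{t,t+1\}\times\{j,j+1,j+2\}$ is
\[
W_C=[4jL,\,4jL+12L]\times[7tL+7L,\,7tL+12L].
\]
For each variable $v$ of the block, the $x$-range of $W_C$ contains that of $W_v$, and the $y$-range of $W_v$ contains that of $W_C$.

For an assignment $\sigma$ of values in $\{0,1\}$ to the variables, define
\[
\beta_v(p)=4\max\{0,\,L-\dist(p,\Sigma_v)\},\qquad
f_\sigma(p)=y(p)-\max_v\sigma(v)\beta_v(p).
\]
So the level curves of $f_\sigma$ are horizontal in the window of a false variable, and have a peak of height $4L$ in the window of a true one. The function $f_\sigma$ is $5$-Lipschitz, and $0\le y-f_\sigma\le4L$. On $W_v$ it equals $y-\sigma(v)\beta_v$, where $\beta_v$ depends only on $x$. On $W_C$ it depends only on the values of the six variables of the block.

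\begin{definition}
Every assignment is \emph{admissible} for a variable window. An assignment is admissible for $W_C$ if it satisfies $C$. A simple grid path in a window is \emph{forbidden} if, for every $\sigma$ admissible for that window, $f_\sigma$ has oscillation at least $L$ on the vertices of the path.
\end{definition}

The instance has one red and one blue copy of every forbidden path. If $k>2$, each further color has a one-point region at every grid vertex of every window.

A window has at most $78L^2$ vertices, each of degree at most $6$. So each region has at most $78L^2$ pieces. For fixed $k$ there are at most $M\,2^{O(L^2)}$ regions, and they can be listed in $M^{O(1)}2^{O(L^2)}$ time.

\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $q^*\ge L/10$.
\end{lemma}

\begin{proof}
A satisfying assignment $\sigma$ is admissible for every window. Hence $f_\sigma$ takes every value modulo $L$ on every forbidden path. Place red representatives where $f_\sigma\equiv0$ and blue ones where $f_\sigma\equiv L/2$. Since $f_\sigma$ is $5$-Lipschitz, all red--blue distances are at least $L/10$.
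\end{proof}

For the converse, fix a black and white labeling of the grid with no monochromatic forbidden path. We read an assignment from it.

Consider a variable $v$. A \emph{component} is a maximal connected set of equally labeled vertices of the grid in $W_v$. Two vertices $p,p'$ of a component are joined by a simple path in $W_v$ that is not forbidden. Therefore
\begin{equation}\label{eq:flat}
\big|\,y(p')-y(p)-b\,(\beta_v(p')-\beta_v(p))\,\big|<L\qquad\text{for some }b\in\{0,1\}.
\end{equation}
A \emph{crossing} is a pair $(p,p')$ in one component, with $p$ on the left side of $W_v$ and $p'$ on the spine. Its \emph{rise} is $y(p')-y(p)$. By~\eqref{eq:flat}, the rise differs by less than $L$ from $4Lb$ for a unique $b\in\{0,1\}$. We call this $b$ the \emph{type} of the crossing. Rises of crossings of different types differ by more than $2L$.

\begin{lemma}\label{lem:type}
All crossings in $W_v$ have the same type.
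\end{lemma}

\begin{proof}
By~\eqref{eq:flat}, two vertices of a component on the same vertical line are less than $L$ apart. So the rises of two crossings in one component differ by less than $2L$, and their types agree.

Let $H$ be the graph on the components in which two components are adjacent if a grid edge joins them. It is connected, and we recall why it is a tree. If an edge $AB$ of $H$ were on a cycle, some cycle of the grid in $W_v$ would use exactly one edge between $A$ and $B$. But every grid triangle has zero or two such edges, and every cycle is a sum of triangles modulo $2$.

Now let two components each contain a crossing, and let $A_0,\dots,A_r$ be the path between them in $H$. Moving along the left side of $W_v$ gives a walk in $H$ from $A_0$ to $A_r$, and so does moving along the spine. As $H$ is a tree, both walks use every edge $A_iA_{i+1}$. Thus $A_i$ and $A_{i+1}$ have consecutive vertices on the left side, and also on the spine. They therefore contain crossings whose rises differ by at most $2\le2L$, and these have the same type. The lemma follows by induction along the path.
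\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then $q^*\le3/2$.
\end{lemma}

\begin{proof}
Suppose that a realization has value greater than $3/2$. Every red representative is within $1/2$ of a vertex that carries all colors other than red and blue. So all red--blue distances exceed $1$, and Observation~\ref{obs:label} gives a labeling with no monochromatic forbidden path. Let $\tau(v)$ be the common type of the crossings in $W_v$, or $0$ if there are none. We show that $\tau$ satisfies every clause $C$.

The Hex theorem~\cite{gale} says that $W_C$ contains a white path from its bottom to its top, or a black path from its left side to its right side. In the first case, every $f_\sigma$ differs by at least $5L-4L=L$ between the ends of the path, so the path is forbidden. Hence there is a simple black path $\pi$ from left to right. It is not forbidden, so some $\sigma$ satisfying $C$ gives $f_\sigma$ oscillation less than $L$ on its vertices.

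Let $v$ be a variable of $C$. Let $p'$ be the first vertex of $\pi$ on $\Sigma_v$, and let $p$ be the last earlier vertex on the left side of $W_v$. The subpath between them lies in $W_v$, so $(p,p')$ is a crossing. Its rise differs from $4L\sigma(v)$ by $|f_\sigma(p')-f_\sigma(p)|<L$. Hence $\tau(v)=\sigma(v)$, and $\tau$ satisfies $C$.
\end{proof}

\section{Optimization problem}

We can now put the pieces together. Both theorems hold for Euclidean balls as well as for cubes.

\begin{theorem}\label{thm:upper}
For every fixed $d$ and any number of colors, the \lmcsb\ problem has a deterministic polynomial-time approximation algorithm with factor
\[
O\big(\min\{m,\log n\}^{1-1/d}\big).
\]
In particular, the factor is $O(\sqrt{\log n})$ in the plane, and $O(1)$ for convex regions.
\end{theorem}

\begin{proof}
If $q^*=0$, any realization is optimal. Apply Proposition~\ref{prop:dec} to all values $q=2^i\Delta/(2n)\le D$ with $i\ge0$, and return the best realization found, or an arbitrary one if none is found. If $q^*>0$, one of these values lies in $(q^*/2,q^*]$ by Observation~\ref{obs:range}.
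\end{proof}

\begin{theorem}\label{thm:lower}
For all fixed $d\ge2$ and $k\ge2$ there is a constant $c>0$ such that it is NP-hard to approximate the \lmcsb\ problem
\begin{itemize}
\item[(a)] within a factor $c\sqrt{\log n}$;
\item[(b)] within a factor $c\sqrt m$ for regions of at most $m$ pieces, for each sufficiently large fixed $m$.
\end{itemize}
Hence, unless $\mathrm{P}=\mathrm{NP}$, Theorem~\ref{thm:upper} is optimal in the plane up to a constant factor, both in terms of $n$ and in terms of $m$.
\end{theorem}

\begin{proof}
Place the construction of the previous section in a coordinate plane. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the optimum in either norm is at least $L/10$ if the formula is satisfiable, and at most $\frac32\sqrt2<3$ otherwise. So an $(L/30)$-approximation decides satisfiability.

For (a), take $L=\lceil\sqrt{\log M}\rceil$. The reduction takes polynomial time and $n\le M^{O(1)}$, so $L=\Omega(\sqrt{\log n})$. For (b), take $L=\lfloor\sqrt{m/78}\rfloor$.
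\end{proof}

The regions in the reduction are points and simple polygonal chains. Replacing each by its $\frac1{10}$-neighborhood increases $q^*$ by at most $\frac15$. Since $\frac{17}{10}\sqrt2<3$, the theorem also holds for simple polygons.

\section{Open problems}

For $d\ge3$ our bounds do not match: the best factor lies between $\Omega(\sqrt{\log n})$ and $O((\log n)^{1-1/d})$. Proposition~\ref{prop:extremal} shows that the dependence on $n$ in Lemma~\ref{lem:osc} cannot be improved, so a better algorithm must use more information about the large regions than their diameter. A stronger reduction could try to use the short paths of Lemma~\ref{lem:hex}, but it would need a replacement for Lemma~\ref{lem:type}, whose proof uses paths of every length. For unit disks, the best factor is a constant between $1+10^{-7}$ and $5/2$, and it would be interesting to determine it.

\end{document}
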